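\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1,height=600pt,width=400pt,tmargin=117pt]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\divr}{div}
\DeclareMathOperator{\supp}{supp}

\title[Regularity of stationary weak solutions]{Regularity of weak solutions of the stationary Navier-Stokes equations below the threshold of the energy equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every weak solution of the stationary Navier-Stokes equations with $\nabla u\in L_{\loc}^{5n/(2n+2)}$ is regular, in arbitrary open subsets of $\R^n$ for $n=5,6,7$ and on the torus for all $n\ge5$. Neither a local energy inequality nor a smallness condition is assumed. The exponent is $25/12$ in dimension $5$, it is less than $5/2$ in every dimension, and it lies strictly below the exponent $3n/(n+2)$ at which the equations can be tested with $u$. The proof estimates the flux of the head pressure through its level sets. In dimensions $5$ and $6$ it also gives a necessary and sufficient condition for the regularity of an arbitrary $H^1$ solution. Whether this condition always holds remains open.
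\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $n\ge5$, and let $\Omega$ be an open subset of $\R^n$ or the flat torus $\T^n$. We study the stationary Navier-Stokes equations
\begin{equation}\label{ns}
  \begin{split}
  -\Delta u+(u\cdot\nabla)u+\nabla p&=f,\\
  \divr u&=0
  \end{split}
\end{equation}
in $\Omega$. Throughout, the force is weakly solenoidal and $f\in L^q_{\loc}(\Omega)$ for some $q>n/2$. A \emph{weak solution} is a pair $(u,p)\in H^1_{\loc}\times L^1_{\loc}$ which solves \eqref{ns} in distributions. Its \emph{singular set} $S$ consists of the points of $\Omega$ near which $u$ is not essentially bounded. Outside $S$ the solution is smooth if $f$ is.

In dimension $4$ the set $S$ is always empty, by a theorem of Gerhardt \cite{gerhardt}. For solutions which satisfy the local energy inequality, the so-called suitable solutions, Struwe \cite{struwe88} for $n=5$ and Dong and Strain \cite{dongstrain} for $n=6$ showed that $\mathcal H^{n-4}(S)=0$, in analogy with Caffarelli, Kohn and Nirenberg \cite{ckn}. That inequality is not known to hold for a general weak solution. In $\R^6$, B.~Wu \cite{wu} replaced it by inequalities with defect measures and constructed solutions with $\mathcal H^2(S)<\infty$. Particular solutions with $S=\emptyset$ were constructed by Frehse and R\r{u}\v{z}i\v{c}ka \cite{fr95,fr96}, Struwe \cite{struwe95} and Li and Yang \cite{liyang}, and finally, on $\R^n$ and $\T^n$ in all dimensions, by Wang and Yang \cite{wangyang}.

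These existence theorems leave open whether a \emph{given} weak solution is regular. This is not known even for suitable solutions in dimensions $5$ and $6$; see \cite{wangyang}. The main general criterion is due to Frehse and R\r{u}\v{z}i\v{c}ka \cite{fr98}. It requires $u\in L^s$ with $s\ge4$, together with $s>n/2$ in a bounded domain or $s>n/4$ on the torus. The condition $s\ge4$ guarantees the energy equality. Our main theorem proves regularity in a class where the energy equality is not available in advance.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be open and $n\in\{5,6,7\}$, or let $\Omega=\T^n$ and $n\ge5$. Let $(u,p)$ be a weak solution of \eqref{ns}. If
\begin{equation}\label{sobolev}
  \nabla u\in L^{\frac{5n}{2n+2}}_{\loc}(\Omega),
\end{equation}
or more generally if
\begin{equation}\label{weighted}
  |u|^{\frac{n-4}{2n-3}}\,|\nabla u|^2\in L^1_{\loc}(\Omega),
\end{equation}
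then $S=\emptyset$.
\end{theorem}

Thus a singular weak solution in dimension $5$ must have $|u|^{1/7}|\nabla u|^2\notin L^1_{\loc}$, although $|\nabla u|^2\in L^1_{\loc}$ by definition. In dimension $6$, the singular set of a solution from \cite{wu} is empty as soon as $\nabla u\in L^{15/7}_{\loc}$. The table lists the exponents $m$ for which $\nabla u\in L^m_{\loc}$ has the stated property.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
 & $n=5$ & $n=6$ & $\T^n$, $n\ge16$\\ \hline
invariant under scaling & $5/2$ & $3$ & $n/2$\\
implies regularity by \cite{fr98} & $20/9$ & $12/5$ & $m>n/5$\\
implies $|u|^2|\nabla u|\in L^1_{\loc}$ & $15/7$ & $9/4$ & $3n/(n+2)$\\
implies regularity by Theorem \ref{main} & $25/12$ & $15/7$ & $5n/(2n+2)$
\end{tabular}
\end{center}
In particular, on the torus the single condition $\nabla u\in L^{5/2}$ implies regularity in every dimension.

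\subsection{Comparison with the energy method}
Define the head pressure, the vorticity and the Lamb vector by
\[
  \theta=p+\tfrac12|u|^2,\qquad \omega_{ij}=\partial_iu_j-\partial_ju_i,\qquad \Lambda_j=u_i\omega_{ij},
\]
and put $|\omega|^2=\frac12\sum_{i,j}\omega_{ij}^2$. Note that $|\Lambda|\le2|u||\nabla u|$. For a smooth solution,
\begin{equation}\label{headeq}
  -\Delta\theta+u\cdot\nabla\theta+|\omega|^2=f\cdot u .
\end{equation}
For a weak solution, \eqref{headeq} contains the local energy equality. If one tries to prove that equality by discarding the region $\{|u|>U\}$, the error is of the order $U^2\int_{\{U<|u|<2U\}}|\nabla u|$.

We do not try to make this error small. We show that every weak solution satisfies \eqref{headeq} against test functions which vanish where $u$ or $p$ is large. We then cut off $\theta$ at a level $k$ which may be much smaller than $U^2$. This replaces the factor $U^2$ by $k$, at the price of a diffusive flux through the strip $\{k<\theta<2k\}$. Since $\Delta u$ is divergence-free, that flux is controlled by the Lamb vector, and only in the region $\{|u|<2U\}$. Balancing the two errors gives the following characterization.

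\begin{theorem}\label{criterion}
Let $(u,p)$ be a weak solution of \eqref{ns}. Suppose that $n\in\{5,6\}$, or that $S$ is compact, as is always the case on $\T^n$. Then $S=\emptyset$ if and only if, for every compact $K\subset\Omega$,
\begin{equation}\label{product}
  \liminf_{U\to\infty}\Big(\int_{K\cap\{|u|<2U\}}|\Lambda|^2dx\Big)\Big(\int_{K\cap\{U<|u|<2U\}}|\nabla u|\,dx\Big)=0.
\end{equation}
\end{theorem}

The proof has two further consequences.

\begin{corollary}\label{further}
A weak solution has $S=\emptyset$ in each of the following cases.
\begin{enumerate}[leftmargin=*]
\item We have $n\in\{5,6\}$ or $S$ is compact, and $p\ge-(\frac12-\delta)|u|^2-C$ almost everywhere, for some constants $\delta>0$ and $C$.
\item We have $n\ge5$, $S\subset\{x_0\}$, and $\int_{B_r(x_0)}|u|^3dx=o(r)$ as $r\to0$.
\end{enumerate}
\end{corollary}

For $n=5$ and $f=0$, Chen, Wang, Wang, Yang and Yu \cite{cwwyy} removed an isolated singularity of a suitable solution under the scale-invariant bound $\int_{B_r}|u|^3dx=O(r^2)$. Part (2) weakens this bound by a power and holds in all dimensions.

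We do not settle the regularity problem in $H^1$ itself. For an arbitrary weak solution, the Sobolev inequality only shows that the product in \eqref{product} is $o(U^{(n-4)/(n-2)})$. We also do not know whether the exponent in \eqref{sobolev} is optimal.

Several ingredients come from earlier work. The use of $\theta_+$ and of weighted pressure identities is due to Frehse and R\r{u}\v{z}i\v{c}ka \cite{fr94,fr95} and Struwe \cite{struwe95}. Proposition \ref{frcriterion} is a version of their regularity criterion, and we prove it in the form needed here. The idea of estimating $f\cdot u$ through a Morrey bound, which removes the restriction on the dimension, appears for regular solutions in \cite{wangyang}. The choice of good spheres follows \cite{fr96} and Bella and Sch\"affner \cite{bella}. Lemma \ref{pressure} belongs to the $L^1$ theory of elliptic equations \cite{benilan}. Level sets of $\theta$ were used for smooth solutions in low dimensions by Korobkov, Pileckas and Russo \cite{kpr} and Chae \cite{chae}. They were also used by W.~Wu \cite{wwu}, who went beyond the exponent $9/5$ in the Liouville problem in $\R^3$; this is the value of $3n/(n+2)$ for $n=3$. A renormalized inequality for $\theta_+$ is derived in \cite{cwwyy} on the set where the solution is smooth. What is new here is the truncation in both $\theta$ and $u$ for solutions which are not known to be smooth anywhere, and the resulting criterion \eqref{product}.

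Section \ref{sec:flux} derives an inequality for the head pressure from the flux estimates. Section \ref{sec:reg} shows that this inequality implies regularity and concludes the proofs.

\section{The flux of the head pressure}\label{sec:flux}

In this section $(u,p)$ is an arbitrary weak solution. From now on we assume $n/2<q<n$, which is no restriction, and we omit $dx$ from integrals. Mollifying $u$ shows that
\begin{equation}\label{poisson}
  -\Delta p=\partial_i\partial_j(u_iu_j)=\divr\big((u\cdot\nabla)u\big)=g,\qquad g:=\partial_iu_j\,\partial_ju_i\in L^1_{\loc}.
\end{equation}
Since $(u\cdot\nabla)u\in L^{n/(n-1)}_{\loc}$, elliptic regularity gives $p,\theta\in W^{1,n/(n-1)}_{\loc}$. Hence $\Delta u\in L^{n/(n-1)}_{\loc}$, and almost everywhere
\begin{equation}\label{lamb}
  \Delta u=\nabla p+(u\cdot\nabla)u-f=\nabla\theta+\Lambda-f,\qquad u\cdot\Lambda=0,\qquad |\omega|^2=|\nabla u|^2-g.
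\end{equation}
On $\Omega\setminus S$, the interior estimates for the Stokes system give $\nabla u\in L^s_{\loc}$ for some $s>n$, because $q>n/2$. By \eqref{poisson} also $\nabla p\in L^s_{\loc}$ there. Thus $p$ and $\theta$ are locally bounded on $\Omega\setminus S$.

\subsection{Admissible test functions}
We repeatedly use that the gradient of a Sobolev function vanishes almost everywhere on its zero set. We fix a smooth function $h:\R\to[0,1]$ with support in $(-3,3)$ and $h=1$ on $[-2,2]$.

\begin{definition}
A compactly supported function $\phi\in H^1\cap L^\infty(\Omega)$ is \emph{admissible} if, for some $L_0$, it vanishes almost everywhere on $\{|u|+|p|>L_0\}$.
\end{definition}

\begin{lemma}\label{pressure}
For every compact $K\subset\Omega$,
\begin{equation}\label{ptrunc}
  \lim_{L\to\infty}\frac1L\int_{K\cap\{|p|<L\}}|\nabla p|^2=0.
\end{equation}
Moreover, $\int\nabla p\cdot\nabla\phi=\int g\phi$ for every admissible $\phi$.
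\end{lemma}

\begin{proof}
Choose $0\le\eta\in C_c^\infty(\Omega)$ with $\eta=1$ on $K$. Let $p_\epsilon,g_\epsilon$ be mollifications of $p,g$. Along a sequence $\epsilon\to0$, the functions $p_\epsilon,\nabla p_\epsilon,g_\epsilon$ converge in $L^1$ and almost everywhere on $\supp\eta$. Put $T_L(s)=\max(-L,\min(s,L))$. Testing $-\Delta p_\epsilon=g_\epsilon$ with $T_L(p_\epsilon)\eta$ gives
\begin{equation}\label{pmoll}
  \lim_{\epsilon\to0}\frac1L\int_{\{|p_\epsilon|<L\}}|\nabla p_\epsilon|^2\eta
  =\int\frac{T_L(p)}{L}\,(g\eta-\nabla p\cdot\nabla\eta)=:\delta(L).
\end{equation}
By dominated convergence $\delta(L)\to0$ as $L\to\infty$. Fatou's lemma now yields \eqref{ptrunc}.

Let $\phi$ be admissible and take $K=\supp\phi$. Testing with $h(p_\epsilon/L)\phi$ gives
\[
  \Big|\int h(p_\epsilon/L)\,(\nabla p_\epsilon\cdot\nabla\phi-g_\epsilon\phi)\Big|
  \le\frac{C\|\phi\|_{L^\infty}}{L}\int_{K\cap\{|p_\epsilon|<3L\}}|\nabla p_\epsilon|^2 .
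\]
By \eqref{pmoll}, $h(p_\epsilon/L)\nabla p_\epsilon$ is bounded in $L^2(K)$, so it converges weakly to $h(p/L)\nabla p$. For large $L$ we have $h(p/L)=1$ almost everywhere on the set where $\phi$ or $\nabla\phi$ is nonzero. Therefore $|\int(\nabla p\cdot\nabla\phi-g\phi)|\le C\|\phi\|_{L^\infty}\delta(3L)$, and we let $L\to\infty$.
\end{proof}

By \eqref{ptrunc} and \eqref{lamb}, the fields $\nabla p$, $\nabla\theta$ and $\Delta u$ are locally square integrable on each set $\{|u|+|p|\le L_0\}$. So the integrals in the next lemma converge absolutely.

\begin{lemma}\label{identities}
For every admissible $\phi$,
\begin{gather}
  \int\Delta u\cdot\nabla\phi=0,\label{id1}\\
  \int\nabla\theta\cdot\nabla\phi+\int(u\cdot\nabla\theta)\phi+\int|\omega|^2\phi=\int(f\cdot u)\phi.\label{id2}
\end{gather}
If $\psi\in W^{1,1}\cap L^\infty$ has compact support and vanishes on $\{|u|>L_0\}$ for some $L_0$, then
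\begin{equation}\label{id3}
  \int u\cdot\nabla\psi=0.
\end{equation}
\end{lemma}

\begin{proof}
Put $v=h(|u|/L_0)u\in H^1_{\loc}\cap L^\infty$. Then $v=u$ and $\nabla v=\nabla u$ almost everywhere on $\{|u|\le L_0\}$. Hence $\int u\cdot\nabla\psi=\int v\cdot\nabla\psi=-\int\psi\divr v=0$, which is \eqref{id3}.

We use the following fact. If $X\in L^2_{\loc}$ and $\divr X\in L^1_{\loc}$, then $\int X\cdot\nabla\phi=-\int\phi\divr X$ for all compactly supported $\phi\in H^1\cap L^\infty$. This follows by mollifying $\phi$.

The field $X=(v\cdot\nabla)u$ has $\divr X=\partial_jv_i\,\partial_iu_j$, as one sees by mollifying $u$. Thus $\int(u\cdot\nabla)u\cdot\nabla\phi=-\int g\phi$. Also $\int f\cdot\nabla\phi=0$. Together with Lemma \ref{pressure} and \eqref{lamb}, this proves \eqref{id1}.

Next apply the fact to $X=\nabla u_j$ and the test function $u_j\phi=v_j\phi$, and sum over $j$. By \eqref{lamb},
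\[
  \int|\nabla u|^2\phi+\int\nabla\tfrac12|u|^2\cdot\nabla\phi=-\int(u\cdot\Delta u)\phi=\int(f\cdot u-u\cdot\nabla\theta)\phi .
\]
Adding $\int\nabla p\cdot\nabla\phi-\int g\phi=0$ gives \eqref{id2}.
\end{proof}

\subsection{Flux estimates and the head pressure inequality}
Fix a smooth $\zeta:\R\to[0,1]$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. For $1\le k\le U^2$ put
\[
  \zeta_U=\zeta(|u|/U),\qquad H_k(s)=\frac1k\min\big((s-k)_+,k\big).
\]
A \emph{cut-off function} is a nonnegative Lipschitz function with compact support in $\Omega$. For a compact set $K$, define
\[
  e_K(U)=\frac1{U^2}\int_{K\cap\{|p|\le3U^2\}}\big(|\nabla p|^2+|f|^2\big)
  +\int_{K\cap(\{|u|\ge U\}\cup\{|p|\ge U^2\})}|\nabla u|^2 .
\]
By \eqref{ptrunc}, $e_K(U)\to0$ as $U\to\infty$. The next lemma is the key estimate.

\begin{lemma}\label{fluxlemma}
Let $\eta$ be a cut-off function. Then, as $k\to\infty$, uniformly in $U\ge\sqrt k$,
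\[
  \frac1k\int_{\{k<\theta<2k\}}|\nabla\theta|^2\zeta_U\eta\le\frac2k\int_{\{k<\theta<2k\}}|\Lambda|^2\zeta_U\eta+o(1).
\]
\end{lemma}

\begin{proof}
Let $K=\supp\eta$ and $\chi=\zeta_U\,h(p/U^2)$. The function $H_k(\theta)\chi\eta$ is admissible by \eqref{ptrunc}. On $\{k<\theta<2k,\ |u|\le2U\}$ we have $|p|\le2U^2$, so $\chi=\zeta_U$ on $\{k<\theta<2k\}$. Thus \eqref{id1} gives
\begin{equation}\label{flux1}
  \frac1k\int_{\{k<\theta<2k\}}(\Delta u\cdot\nabla\theta)\,\zeta_U\eta
  \le\int|\Delta u||\nabla\chi|\,\eta+\int_{\{\theta>k\}}|\Delta u||\nabla\eta| .
\end{equation}
The last integral tends to zero because $\Delta u\in L^1_{\loc}$. Where $\nabla\chi\ne0$, we have $|u|\le2U$ and $|p|\le3U^2$, and either $|u|\ge U$ or $|p|\ge U^2$. On this set
\[
  |\Delta u||\nabla\chi|\le C\big(|\nabla p|+U|\nabla u|+|f|\big)\Big(\frac{|\nabla u|}{U}+\frac{|\nabla p|}{U^2}\Big).
\]
So the first integral on the right of \eqref{flux1} is at most $Ce_K(U)$. Finally, \eqref{lamb} implies
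\[
  \Delta u\cdot\nabla\theta\ge\tfrac12|\nabla\theta|^2-|\Lambda|^2-|f|^2,
\]
and $k^{-1}\int_K|f|^2\to0$.
\end{proof}

Let $\mathcal B$ be the set of nondecreasing, Lipschitz, piecewise $C^1$ functions $\beta$ on $\R$ which vanish on $(-\infty,0]$ and are constant near $+\infty$. For $\beta\in\mathcal B$ we write $B(s)=\int_0^s\beta$.

\begin{definition}
A weak solution satisfies the \emph{head pressure inequality} if
\begin{equation}\label{hpi}
  \int\beta'(\theta)|\nabla\theta|^2\eta\le\int\big(\beta(\theta)|\nabla\theta|+B(\theta)|u|\big)|\nabla\eta|+\int\beta(\theta)|f||u|\,\eta
\end{equation}
for every $\beta\in\mathcal B$ and every cut-off function $\eta$. The value $+\infty$ is allowed.
\end{definition}

The two errors described in the introduction are collected in
\[
  \Phi_K(k,U)=\frac1k\int_{K\cap\{k<\theta<2k,\ |u|<2U\}}|\Lambda|^2+k\int_{K\cap\{U<|u|<2U\}}|\nabla u| .
\]

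\begin{proposition}\label{noflux}
Suppose that for every compact $K\subset\Omega$ there are $k_j\to\infty$ and $U_j\ge\sqrt{k_j}$ with $\Phi_K(k_j,U_j)\to0$. Then the head pressure inequality holds. In particular, it holds if \eqref{product} is true for every compact $K$.
\end{proposition}

\begin{proof}
Fix $\beta$ and $\eta$, and put $K=\supp\eta$ and $b=\sup\beta$. Take $(k,U)=(k_j,U_j)$ with $j$ so large that $\beta=b$ on $[k,\infty)$. Define
\[
  \beta_k=\beta\,(1-H_k),\qquad B_k(s)=\int_0^s\beta_k .
\]
Then $\beta_k$ is supported in $[0,2k]$, and
\[
  \beta_k'=\beta'-\frac bk\mathbf 1_{(k,2k)},\qquad 0\le\beta_k\le\beta,\qquad 0\le B_k\le\min(B,2bk).
\]
The function $\phi=\beta_k(\theta)\zeta_U\eta$ vanishes unless $|u|\le2U$ and $|p|\le2U^2$. Hence it is admissible, and we insert it in \eqref{id2}. By \eqref{id3} with $\psi=B_k(\theta)\zeta_U\eta$, the transport term equals
\[
  \int(u\cdot\nabla\theta)\phi=-\int B_k(\theta)\,u\cdot\nabla(\zeta_U\eta).
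\]
Dropping the nonnegative vorticity term, we obtain
\[
  \int\beta'(\theta)|\nabla\theta|^2\zeta_U\eta\le I_0+I_1+I_2+I_3,
\]
where $I_0$ is the right-hand side of \eqref{hpi} and
\begin{align*}
  I_1&=\frac bk\int_{\{k<\theta<2k\}}|\nabla\theta|^2\zeta_U\eta,\\
  I_2&=2bk\int|u\cdot\nabla\zeta_U|\,\eta,\\
  I_3&=b\int_{\{0<\theta<2k\}}|\nabla\theta||\nabla\zeta_U|\,\eta .
\end{align*}
We have $|\nabla\zeta_U|\le CU^{-1}|\nabla u|\mathbf 1_{\{U<|u|<2U\}}$. Together with Lemma \ref{fluxlemma}, this gives $I_1+I_2\le C\Phi_K(k,U)+o(1)$. Where the integrand of $I_3$ is nonzero, $|p|\le2U^2$ and $|\nabla\theta|\le|\nabla p|+2U|\nabla u|$. Hence $I_3\le Ce_K(U)$. Letting $j\to\infty$ and using Fatou's lemma, we get \eqref{hpi}.

Now assume \eqref{product}. Let $a_j-1$ and $m_j$ be the first and the second factor in \eqref{product}, along a sequence $U_j\to\infty$ which realizes the lower limit. Since $\nabla u\in L^2(K)$, dominated convergence shows that $a_j=o(U_j^2)$ and $m_j\to0$. Thus $a_jm_j\to0$. Choose $\lambda_j\to\infty$ so slowly that $\lambda_ja_j\le U_j^2$ and $\lambda_ja_jm_j\to0$. For $k_j=\lambda_ja_j$ we get
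\[
  \Phi_K(k_j,U_j)\le\lambda_j^{-1}+\lambda_ja_jm_j\to0 .\qedhere
\]
\end{proof}

\section{Regularity theory}\label{sec:reg}

We first show that \eqref{hpi} forces $\theta_+\in L^r_{\loc}$ for some $r>n/2$, and then that this implies regularity. On the torus, all balls are taken small enough to be Euclidean.

\subsection{Weighted estimates}
The first lemma is a form of the weighted pressure identity of \cite{fr94,struwe95}.

\begin{lemma}\label{fr}
If $B_{2R}(x)\Subset\Omega$ and $0<\rho\le R$, then
\begin{multline*}
  \rho^{2-n}\int_{B_\rho(x)}|u|^2+\int_{B_R(x)}\frac{\theta_-(y)\,dy}{(\rho^2+|y-x|^2)^{(n-2)/2}}\\
  \le C\int_{B_R(x)}\frac{\theta_+(y)\,dy}{|y-x|^{n-2}}+CR^{2-n}\int_{B_{2R}(x)}\big(|u|^2+|\theta|\big),
\end{multline*}
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
By \eqref{poisson}, every $\varphi\in C_c^\infty(\Omega)$ satisfies
\[
  \int\theta\Delta\varphi=\int\Big(\tfrac12|u|^2\Delta\varphi-u_iu_j\partial_i\partial_j\varphi\Big).
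\]
Let $z=y-x$ and $d=(\rho^2+|z|^2)^{1/2}$. Take $\varphi=-\xi d^{4-n}/(n-4)$, where $\xi\in C_c^\infty(B_{2R}(x))$ is a standard bump function equal to $1$ on $B_R(x)$. Outside $B_R(x)$ we have $|\nabla^2\varphi|\le CR^{2-n}$. In $B_R(x)$ we have $\nabla^2\varphi=d^{2-n}I-(n-2)d^{-n}z\otimes z$, and so
\begin{gather*}
  \Delta\varphi=2d^{2-n}+(n-2)\rho^2d^{-n}\in[2d^{2-n},nd^{2-n}],\\
  \tfrac12|u|^2\Delta\varphi-u_iu_j\partial_i\partial_j\varphi=(n-2)d^{-n}\Big(\tfrac12\rho^2|u|^2+(u\cdot z)^2\Big).
\end{gather*}
Writing $\theta=\theta_+-\theta_-$ gives the claim.
\end{proof}

\begin{lemma}\label{force}
Suppose that $\theta_+\in L^r_{\loc}$ with $\frac n{n-2}\le r\le\frac n2$, and put $\frac1t=\frac1n+\frac1{2r}$. For every compact $K\subset\Omega$ there is $V\in L^t(K)$ such that
\[
  \int\psi|f||u|\le\int_K\big(|\nabla\psi|+\psi\big)V
\]
for all nonnegative $\psi\in W^{1,1}(\Omega)$ supported in $K$.
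\end{lemma}

\begin{proof}
Fix $R$ so small that the closed $3R$-neighbourhood of $K$ lies in $\Omega$. For almost every $y\in K$,
\[
  \psi(y)\le C\int_{B_R(y)}\frac{|\nabla\psi(x)|+\psi(x)}{|x-y|^{n-1}}\,dx .
\]
By Fubini's theorem the inequality holds with $V(x)=C\int_{B_R(x)}|f||u|\,|x-y|^{1-n}dy$. Define
\[
  F_\rho(x)^2=\rho^{-n}\int_{B_\rho(x)}|f|^2,\qquad N_\rho(x)^2=\rho^{2-n}\int_{B_\rho(x)}|u|^2 .
\]
Then $V\le C\sum_\rho F_\rho N_\rho$, where $\rho$ runs over $2^{-j}R$, $j\ge0$. By Young's convolution inequality, $\|F_\rho\|_{L^q(K)}\le C$ and $\|N_\rho\|_{L^2(K)}\le C\rho$. By Lemma \ref{fr} and the same inequality, $\|N_\rho\|_{L^s(K)}$ is bounded uniformly in $\rho$ whenever $\frac1s>\frac1{2r}-\frac1n$.

Define $s_0$ by $\frac1{s_0}=\frac1t-\frac1q$. Since $q>n/2$ and $t\ge2$, we have $\frac1{2r}-\frac1n<\frac1{s_0}<\frac12$. Interpolation gives $\|N_\rho\|_{L^{s_0}(K)}\le C\rho^\epsilon$ for some $\epsilon>0$. Hence the series converges in $L^t(K)$.
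\end{proof}

\begin{proposition}\label{integrability}
Let $(u,p)$ satisfy the head pressure inequality. Assume that $n\in\{5,6\}$, or that $n=7$ and \eqref{weighted} holds, or that $S$ is compact. Then $\theta_+\in L^r_{\loc}(\Omega)$ for some $r>n/2$.
\end{proposition}

\begin{proof}
Put $w=1+\theta_+$. We show that, for $1\le\gamma\le(n-2)/2$,
\begin{equation}\label{step}
  w^\gamma\in W^{1,n/(n-1)}_{\loc}\quad\Longrightarrow\quad w^{\gamma+1/50}\in W^{1,n/(n-1)}_{\loc}.
\end{equation}
The hypothesis holds for $\gamma=1$, and it implies $w\in L^r_{\loc}$ with $r=\gamma n/(n-2)$. So the proposition follows after finitely many steps.

Assume the hypothesis of \eqref{step} and put $\alpha=\gamma-\frac{49}{50}>0$.

\begin{claim}\label{claim1}
For every $x_0\in\Omega$ there is a cut-off function $\eta$, equal to $1$ near $x_0$, with
\[
  \int\big(w^\alpha|\nabla w|+w^{\alpha+1}|u|\big)|\nabla\eta|<\infty .
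\]
\end{claim}

\begin{proof}[Proof of Claim \ref{claim1}]
If $S$ is compact, take $\eta=1$ near $S\cup\{x_0\}$. Then $u$ and $w$ are bounded on $\supp\nabla\eta$, and the claim follows.

Otherwise $n\le7$. We have $w^\alpha|\nabla w|\le w^{1/50}|\nabla w^\gamma|\in L^1_{\loc}$, because $w^{1/50}\in L^n_{\loc}$. Also $w^{\alpha+1}\le(w^\gamma)^{51/50}$. Fix $B_{2\rho}(x_0)\Subset\Omega$. For almost every $s\in(\rho,2\rho)$, the Sobolev inequality on the sphere $\partial B_s(x_0)$ gives $w^\gamma\in L^a$ and $u\in L^b$ on that sphere, where
\[
  \Big(\frac1a,\frac1b\Big)=\Big(\frac{11}{20},\frac14\Big),\quad\Big(\frac{19}{30},\frac3{10}\Big),\quad\Big(\frac{29}{42},\frac{22}{75}\Big)
  \qquad\text{for }n=5,6,7 .
\]
For $n=7$ we have used that \eqref{weighted} implies $(1+|u|)^{25/22}\in H^1_{\loc}$. In each case $\frac{51}{50a}+\frac1b<1$. Therefore
\[
  G(s)=\int_{\partial B_s(x_0)}\big(w^\alpha|\nabla w|+w^{\alpha+1}|u|\big)
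\]
is finite for almost every $s$, and hence bounded on a set $E\subset(\rho,2\rho)$ of positive measure. The function $\eta(x)=|E\cap(|x-x_0|,\infty)|/|E|$ has the required properties.
\end{proof}

\begin{claim}\label{claim2}
For this $\eta$ we have $\int w^{\alpha-1}|\nabla w|^2\eta<\infty$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim2}]
For $m>1$ take $\beta(s)=\min(1+s_+,m)^\alpha-1\in\mathcal B$. Then
\[
  \beta(\theta)\le w^\alpha,\qquad B(\theta)\le w^{\alpha+1},\qquad\beta'(\theta)\le\alpha w^{\gamma-1},
\]
and $\beta(\theta)=0$ where $\theta\le0$. By \eqref{hpi} and Claim \ref{claim1},
\[
  J_m:=\int\beta'(\theta)|\nabla\theta|^2\eta\le C+\int\beta(\theta)|f||u|\,\eta,
\]
with $C$ independent of $m$. In particular $J_m<\infty$, since $\beta$ is bounded. Apply Lemma \ref{force} with $K=\supp\eta$ and $\psi=\beta(\theta)\eta$. Young's inequality gives
\begin{align*}
  \int\beta(\theta)|f||u|\,\eta&\le\int\beta'(\theta)|\nabla\theta|\,\eta V+C\int_Kw^\alpha V\\
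  &\le\tfrac12J_m+C\int_Kw^{\gamma-1}V^2+C\int_Kw^{2\alpha+1-\gamma}.
\end{align*}
The last two integrals are finite, because
\[
  \frac{\gamma-1}r+\frac2t=\frac\gamma r+\frac2n=1\qquad\text{and}\qquad 2\alpha+1-\gamma<\gamma<r .
\]
So $J_m$ is bounded independently of $m$, and the claim follows by monotone convergence.
\end{proof}

By Claim \ref{claim2}, $w^{(\alpha+1)/2}\in H^1$ near $x_0$. Its square $w^{\gamma+1/50}$ therefore lies in $W^{1,n/(n-1)}$ near $x_0$. This proves \eqref{step}.
\end{proof}

\subsection{Regularity results}
For a ball $D=B_t(x_1)$ put
\[
  [u]_D^2=\sup\Big\{\rho^{2-n}\int_{B_\rho(x)}|u|^2:\ x\in B_{2t}(x_1),\ 0<\rho\le t\Big\}.
\]
Let $\mathcal M$ denote the Hardy-Littlewood maximal operator. Every $v\in H^1(\R^n)$ satisfies, for almost every $x$ and all $\rho>0$,
\begin{equation}\label{hedberg}
  |v(x)|\le C\rho\,\mathcal M(|\nabla v|)(x)+C\Big(\rho^{-n}\int_{B_\rho(x)}|v|^2\Big)^{1/2}.
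\end{equation}
Let $v=\xi u$, where $\xi\in C_c^\infty(D)$ and $0\le\xi\le1$. Then the last term is at most $C[u]_D/\rho$. Optimizing in $\rho$, as in Hedberg \cite{hedberg}, gives $|v|^2\le C[u]_D\mathcal M(|\nabla v|)$. Hence
\begin{equation}\label{gn}
  \|\xi u\|_{L^4}^2\le C[u]_D\|\nabla(\xi u)\|_{L^2}.
\end{equation}

\begin{proposition}\label{frcriterion}
If $(u,p)$ is a weak solution and $\theta_+\in L^r_{\loc}(\Omega)$ for some $r>n/2$, then $S=\emptyset$.
\end{proposition}

\begin{proof}
Fix $x_0\in\Omega$ and consider the rescaled solutions
\[
  u^R(x)=Ru(x_0+Rx),\qquad p^R(x)=R^2p(x_0+Rx),\qquad f^R(x)=R^3f(x_0+Rx).
\]
As $R\to0$, we have $f^R\to0$ in $L^q_{\loc}(\R^n)$ and $\theta^R_+\to0$ in $L^r_{\loc}(\R^n)$.

By Lemma \ref{fr} and H\"older's inequality, $A:=[u]_{D}<\infty$ for a small ball $D$ centred at $x_0$. By scaling, $[u^R]_{B_L}\le A$ for every $L$, once $R$ is small. Letting $\rho\to0$ in Lemma \ref{fr} also shows that $|\theta(y)||y-x_0|^{2-n}$ is integrable near $x_0$. Hence
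\begin{equation}\label{thetazero}
  \theta^R\to0\quad\text{in }L^1_{\loc}(\R^n).
\end{equation}
By \eqref{gn}, $u\in L^4$ near $x_0$, and so $p\in L^2$ there by \eqref{poisson}. We may therefore test \eqref{ns} with $u\varphi$, for smooth $\varphi$ supported near $x_0$. This gives the first of the following identities, and the second follows from it and \eqref{poisson}:
\begin{align}
  \int|\nabla u|^2\varphi&=\int\Big(\tfrac12|u|^2\Delta\varphi+\theta\,u\cdot\nabla\varphi+f\cdot u\,\varphi\Big),\label{energy}\\
  \int|\omega|^2\varphi&=\int\Big(\theta\Delta\varphi+\theta\,u\cdot\nabla\varphi+f\cdot u\,\varphi\Big).\label{vorticity}
\end{align}

\begin{claim}\label{claim3}
As $R\to0$, $u^R$ is bounded in $H^1_{\loc}(\R^n)$ and $\theta^R$ is bounded in $L^2_{\loc}(\R^n)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim3}]
Fix $L\ge1$ and omit the superscript $R$. Constants may depend on $A$ and $L$. We know that $\|u\|_{L^2(B_{2L})}+\|p\|_{L^1(B_{2L})}+\|f\|_{L^2(B_{2L})}\le C$. Let $L\le s<t\le2L$, $d=(t-s)/3$ and $E(s)=\int_{B_s}|\nabla u|^2$. By \eqref{gn},
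\[
  \|u\|^2_{L^4(B_{s+2d})}\le C\big(E(t)^{1/2}+d^{-1}\big).
\]
In $B_{s+2d}$, the pressure is the sum of a harmonic function and a Calder\'on-Zygmund transform of $\mathbf 1_{B_{s+2d}}u\otimes u$. Hence
\[
  \|\theta\|_{L^2(B_{s+d})}\le Cd^{-n-1}\big(E(t)^{1/2}+1\big).
\]
Now \eqref{energy} gives
\[
  E(s)\le Cd^{-2}+Cd^{-1}\|\theta\|_{L^2(B_{s+d})}\le\tfrac12E(t)+C(t-s)^{-2n-4}.
\]
The usual iteration over radii \cite[Chapter V, Lemma 3.1]{giaquinta} yields $E(L)\le C$. Since $L$ is arbitrary, the bound for $\theta$ follows as well.
\end{proof}

\begin{claim}\label{claim4}
Along a sequence $R\to0$ we have $[u^R]_{B_2}\to0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim4}]
Along a sequence, $u^R\to v$ weakly in $H^1_{\loc}$ and strongly in $L^2_{\loc}$. By \eqref{thetazero} and Claim \ref{claim3}, $\theta^R\to0$ weakly in $L^2_{\loc}$. So \eqref{vorticity} gives $\omega^R\to0$ in $L^2_{\loc}$. Thus $v$ is divergence-free and curl-free, hence harmonic on $\R^n$. As $\int_{B_L}|v|^2\le A^2L^{n-2}$ for all $L$, the mean value property gives $v=0$. We conclude by applying Lemma \ref{fr} to $u^R$ on the balls $B_4(x)$ with $x\in B_4$, since its right-hand side tends to zero uniformly.
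\end{proof}

Let $\epsilon=\epsilon(n)>0$ be chosen below. Fix $R$ with $[u^R]_{B_2}\le\epsilon$ and omit the superscript. For $x\in B_1$ and $\rho\le1$ put
\[
  Y(\rho)=\int_{B_\rho(x)}\big(|\nabla u|^2+\rho^{-2}|u|^2\big).
\]
For $\rho\le\frac12$, let $v$ solve the homogeneous Stokes system in $B_\rho(x)$ with $v=u$ on the boundary. Testing with $u-v$ and using \eqref{gn} and $q>n/2$, we get
\[
  \int_{B_\rho(x)}|\nabla(u-v)|^2\le C\int_{B_\rho(x)}\big(|u|^4+\rho^2|f|^2\big)\le C\epsilon^2Y(2\rho)+C_f\rho^{n-2}.
\]
The interior estimates for $v$ and Poincar\'e's inequality for $u-v$ then give, for $0<\tau\le\frac12$,
\[
  Y(\tau\rho)\le C_0\big(\tau^{n-2}+\tau^{-2}\epsilon^2\big)Y(2\rho)+C_f\tau^{-2}\rho^{n-2},
\]
where $C_0$ depends only on $n$. Choose first $\tau$ and then $\epsilon$ so that
\[
  C_0\big(\tau^{n-2}+\tau^{-2}\epsilon^2\big)\le\tfrac12(\tau/2)^{n-2-2/n}.
\]
Iteration yields $Y(\rho)\le C\rho^{n-2-2/n}$, uniformly in $x\in B_1$. Apply \eqref{hedberg} to $\xi u$, where $\xi\in C_c^\infty(B_3)$ equals $1$ on $B_2$. For almost every $x\in B_1$ and all $\rho\le1$, we obtain
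\[
  |u(x)|\le C\rho\,W(x)+C\rho^{-1/n},\qquad W:=1+\mathcal M\big(|\nabla(\xi u)|\big)\in L^2(B_1).
\]
With $\rho=W(x)^{-n/(n+1)}$ this gives $|u|\le CW^{1/(n+1)}$. Hence $u\otimes u\in L^{n+1}(B_1)$. Since $q>n/2$, the interior Stokes estimates \cite[Chapter IV]{galdi} give $\nabla u\in L^s(B_{1/2})$ for some $s>n$. Therefore $x_0\notin S$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{criterion}]
If $S=\emptyset$, then $u$ is bounded on $K$, and the second factor in \eqref{product} vanishes for large $U$. Conversely, \eqref{product} gives the head pressure inequality by Proposition \ref{noflux}. Propositions \ref{integrability} and \ref{frcriterion} then show that $S=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put
\[
  m=\frac{5n}{2n+2},\qquad \sigma=\frac{n-4}{2n-3},\qquad s=\frac{5n}{2n-3}.
\]
Then $\frac1s=\frac1m-\frac1n$ and $\frac\sigma s+\frac2m=1$. So \eqref{sobolev} implies \eqref{weighted}, by the inequalities of Sobolev and H\"older.

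Assume \eqref{weighted}. Then $(1+|u|)^{1+\sigma/2}\in H^1_{\loc}$. Since $(2+\sigma)\frac n{n-2}=s$, it follows that $u\in L^s_{\loc}$. For a compact set $K$,
\[
  \int_{K\cap\{|u|<2U\}}|\Lambda|^2\le CU^{2-\sigma}\int_K|u|^\sigma|\nabla u|^2,
\]
and
\begin{align*}
  \int_{K\cap\{U<|u|<2U\}}|\nabla u|
  &\le\Big(U^{-\sigma}\int_{K\cap\{|u|>U\}}|u|^\sigma|\nabla u|^2\Big)^{1/2}\Big(U^{-s}\int_K|u|^s\Big)^{1/2}\\
  &=o\big(U^{-(\sigma+s)/2}\big).
\end{align*}
Because $2-\sigma=\frac{3n-2}{2n-3}=\frac{\sigma+s}2$, condition \eqref{product} holds. Propositions \ref{noflux}, \ref{integrability} and \ref{frcriterion} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{further}]
By Propositions \ref{integrability} and \ref{frcriterion}, it suffices to verify the head pressure inequality.

In case (1) we have $\delta|u|^2\le\theta+C$. Hence the first term of $\Phi_K(k,U)$ is at most $C\int_{K\cap\{\theta>k\}}|\nabla u|^2$, which tends to zero as $k\to\infty$, uniformly in $U$. For fixed $k$, the second term tends to zero as $U\to\infty$. So Proposition \ref{noflux} applies.

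In case (2), all balls are centred at $x_0$. Let $P(r)=\int_{B_r}|p|^{3/2}$, which is finite for small $r$ by \eqref{poisson}. Splitting $p$ into a harmonic and a Calder\'on-Zygmund part gives
\[
  P(\tau r)\le C\int_{B_r}|u|^3+C\tau^nP(r)\qquad\text{for }0<\tau\le\tfrac12 .
\]
Choosing $C\tau^{n-1}\le\frac12$ and iterating, we find $P(r)=o(r)$. Thus $\int_{B_r}|\theta||u|=o(r)$. Also $\int_{B_r}|\nabla\theta|=o(r)$, because $\nabla\theta\in L^{n/(n-1)}_{\loc}$.

Let $\beta\in\mathcal B$ and let $\eta$ be a cut-off function. Choose $\xi_r\in C_c^\infty(B_r)$ with $0\le\xi_r\le1$, $\xi_r=1$ on $B_{r/2}$ and $|\nabla\xi_r|\le C/r$. Put $\eta_r=(1-\xi_r)\eta$. Both $u$ and $p$ are bounded on $\supp\eta_r$, so $\beta(\theta)\eta_r$ is admissible. By \eqref{id2} and \eqref{id3}, inequality \eqref{hpi} holds with $\eta_r$ in place of $\eta$. Its right-hand side exceeds the one for $\eta$ by at most
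\[
  \frac Cr\int_{B_r}\big(|\nabla\theta|+|\theta||u|\big)=o(1).
\]
Letting $r\to0$ and using Fatou's lemma, we obtain \eqref{hpi}.
\end{proof}

\end{document}
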